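# k-strings in the SU(N) 3D Georgi–Glashow model: from Casimir scaling to the sine law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confining strings in the monopole plasma of the SU(N) 3D Georgi–Glashow model, with equal fugacities for all roots and without W-bosons. At the saddle point, we find the string tension for every charge and every smooth contour, with no Ansatz and no weak-field approximation. We then compute the one-loop correction to the k-string tensions in closed form. It raises their ratios strictly above Casimir scaling, by an amount that is exponentially small at zero temperature. At the deconfinement temperature, the ratios obey the sine law for every N. Between these limits, at large N, we obtain the leading binding energy of k strings as an exact function of temperature.

## 1. Introduction

The tension $\sigma_k$ of the lightest string of $N$-ality $k$ is a standard test of confinement mechanisms. The ratio $R(k,N)=\sigma_k/\sigma_1$ is usually compared with Casimir scaling [1] and with the sine law of supersymmetric theories [2],

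$$C(k,N)=\frac{k(N-k)}{N-1},\qquad \frac{\sin(\pi k/N)}{\sin(\pi/N)} .$$

At fixed $k$, the first gives a binding energy of order $1/N$ and the second one of order $1/N^2$. Which behavior to expect has been debated [3,4].

In the 3D Georgi–Glashow (GG) model, confinement occurs at weak coupling [5], so the question can be studied analytically. Antonov and Diamantini [6], following Ref. [7], obtained Casimir scaling by keeping the quadratic part of the dual-photon potential. They found a non-diluteness correction with an undetermined coefficient, of order unity at $k\sim N$. They also asked how sine scaling could arise without supersymmetry.

Other work kept the full potential for a flat string, but assumed that the dual photon points along the external charge [8,9,10]. This Ansatz again gives Casimir scaling. Nguyen, Tanizaki and Ünsal [10] realized the model as a semi-Abelian lattice gauge theory, evaluated four tensions in this way, and stressed that they are only upper bounds. Quantum corrections have been studied for a single dual photon [11], where no k-strings exist.

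We obtain the following results.

1. The saddle-point tension of an arbitrary charge is given by Eq. (3.3). In particular, the best upper bounds of Ref. [10] are exact, and the order-unity correction of Refs. [6,7] is absent.
2. Casimir scaling is first violated at one loop. The violation has a definite sign for any contour with a unique nondegenerate saddle point, and for a flat string it is given by Eqs. (4.6)–(4.8).
3. At the deconfinement temperature, the sine law holds for every $N$, Eq. (5.5).
4. At large $N$ and finite temperature, the binding energy is of order $1/N^2$, with the exact coefficient (5.10).

The first result is a mathematical statement about the classical action. The others are derived by the loop, renormalization-group (RG) and $1/N$ expansions, with two known exact results on integrable models that are stated where they are used.

Section 2 defines the model. Section 3 solves the saddle-point problem, and section 4 treats the fluctuations. Section 5 is devoted to finite temperature, and section 6 summarizes the results.

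## 2. The SU(N) model as a sum over roots

We use the model and conventions of Ref. [6], with an infinitely heavy Higgs field:

$$S=\int d^3x\Big[\tfrac12(\partial\vec\chi)^2-2\zeta\sum_{a<b}\cos(g_m\vec q_{ab}\vec\chi)\Big].\tag{2.1}$$

Here $\vec q_{ab}=\vec\mu_a-\vec\mu_b$ are the roots, the fundamental weights obey $\vec\mu_a\vec\mu_b=\frac12(\delta_{ab}-1/N)$, and $gg_m=4\pi$. The fugacity $\zeta$ is exponentially small, and the Debye mass is $m=g_m\sqrt{N\zeta}$.

All roots have the same fugacity in Eq. (2.1). In the semi-Abelian theory this follows from the permutation symmetry $S_N$, and W-bosons are absent. With a single adjoint Higgs field the simple roots dominate instead [10], and our results do not cover that case.

Consider a Wilson loop on a smooth simple contour $\mathcal C$, with charge $\vec\lambda=\sum_a n_a\vec\mu_a$ and integer $n_a$. The k-string has the charge $\vec\lambda_k=\vec\mu_1+\dots+\vec\mu_k$. The loop factorizes into a free-photon part and a monopole part [6]. The exponent of the first is proportional to $\vec\lambda^{\,2}$, so it obeys Casimir scaling, and it does not contribute to the tension.

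The monopole part is obtained by shifting the argument of each cosine by $n_{ab}\,\omega$. Here $n_{ab}=n_a-n_b$, and $\omega(x)$ is half the solid angle subtended by $\mathcal C$ at $x$. It changes by $2\pi$ along a circle linking $\mathcal C$.

Set $\phi_a=g_m\vec\mu_a\vec\chi$ and $\phi_{ab}=\phi_a-\phi_b$. Since $\sum_a\phi_a=0$,

$$\sum_{a<b}(\partial\phi_{ab})^2=N\sum_a(\partial\phi_a)^2=\tfrac12Ng_m^2(\partial\vec\chi)^2 .$$

The kinetic term can therefore be distributed over the roots in the same way as the potential. After the vacuum value is subtracted, the action in the presence of the loop is

$$S_\lambda=\frac{2}{Ng_m^2}\sum_{a<b}s_{n_{ab}}[\phi_{ab}],\qquad s_n[u]=\int d^3x\Big[\tfrac12(\partial u)^2+m^2\big(1-\cos(u+n\omega)\big)\Big].\tag{2.2}$$

Rescaling $x\to x/m$ shows that the loop-counting parameter is

$$\varepsilon=\frac{g_m^2m}{4\pi}=\frac{m^3}{4\pi N\zeta}.\tag{2.3}$$

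This is the plasma parameter of the monopole gas, and it is exponentially small.

## 3. String tensions at the saddle point

We minimize over fields that are square integrable together with their gradients. The Sobolev inequality and the potential term bound a minimizing sequence in this space, so the minima exist by lower semicontinuity.

### 3.1 k-strings on an arbitrary contour

For the charge $\vec\lambda_k$, the $k(N-k)$ pairs with $a\le k<b$ have $n_{ab}=1$, and all other pairs have $n_{ab}=0$. A term of the first kind in Eq. (2.2) is at least $\min s_1$. A term of the second kind is nonnegative and vanishes only at $\phi_{ab}=0$. All these bounds are saturated simultaneously if and only if

$$\phi_a=\Big(1-\frac kN\Big)u\quad(a\le k),\qquad \phi_a=-\frac kN\,u\quad(a>k),\tag{3.1}$$

where $u$ minimizes $s_1$. Hence

$$\min S_{\lambda_k}=\frac{2k(N-k)}{Ng_m^2}\,\min s_1 .\tag{3.2}$$

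Casimir scaling is thus exact at the saddle point of the full nonlinear theory, for contours of any shape and size.

The correction of Refs. [6,7] was also computed at the saddle point, so it contradicts Eq. (3.2). It rests on the assumption that $\sum_q q^\alpha q^\beta q^\gamma q^\delta$ is an isotropic tensor. In fact,

$$\sum_{a<b}\phi_{ab}^4=N\sum_a\phi_a^4+3\Big(\sum_a\phi_a^2\Big)^2 .$$

The two invariants on the right are independent for $N\ge4$, which is the range where nontrivial k-strings exist.

### 3.2 Arbitrary charges

Order the integers as $n_1\ge\dots\ge n_N$ and put $d_k=n_k-n_{k+1}$, so that $\vec\lambda=\sum_kd_k\vec\lambda_k$. Let $|\Sigma_{\min}|$ be the least area of an oriented surface bounded by $\mathcal C$. We will show that, when the contour is dilated by a factor $L\to\infty$,

$$\min S_\lambda=\sigma(\vec\lambda)\,L^2|\Sigma_{\min}|+o(L^2),$$

where

$$\boxed{\ \sigma(\vec\lambda)=\frac{16m}{Ng_m^2}\sum_{a<b}|n_a-n_b|=\sum_{k=1}^{N-1}d_k\,\sigma_k^{(0)},\qquad \sigma^{(0)}_k=\frac{16m}{g_m^2}\,\frac{k(N-k)}{N}.\ }\tag{3.3}$$

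The two sums agree because $d_k$ enters $n_a-n_b$ exactly when $a\le k<b$.

*Lower bound.* By Eq. (2.2), it suffices to show that $s_n[u]\ge8mnL^2|\Sigma_{\min}|-o(L^2)$ for $n\ge1$. We may take $u$ smooth and compactly supported, since such fields are dense. We may also assume $s_n[u]=O(L^2)$.

Let $\Omega$ be the exterior of a tube of radius $1/m$ around the contour. The Biot–Savart formula for $\partial\omega$ gives $\int_\Omega(\partial\omega)^2=O(L\ln L)$. Put $v=u+n\omega$, which is defined modulo $2\pi n$. By the Cauchy inequality, replacing $\partial u$ by $\partial v$ in $\Omega$ changes the action by $o(L^2)$. Completing the square and using the coarea formula, we obtain

$$\begin{aligned}s_n[u]+o(L^2)&\ge\int_\Omega\Big[\tfrac12(\partial v)^2+2m^2\sin^2\frac v2\Big]\ge2m\int_\Omega\Big|\sin\frac v2\Big|\,|\partial v|\\&=2m\int_0^{2\pi n}dt\,\Big|\sin\frac t2\Big|\;{\rm Area}\{x\in\Omega:\ v(x)=t\}.\end{aligned}\tag{3.4}$$

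Along a circle linking the contour, $v$ winds once around its period $2\pi n$. For almost every $t$, the level set is therefore a compact oriented surface whose boundary lies on the tube and is homologous there to the contour.

The tube can be contracted radially onto the contour by a map that stretches lengths by at most $1+O(1/L)$. Every such level set thus has area at least $L^2|\Sigma_{\min}|\,(1-O(1/L))$. Since $\int_0^{2\pi n}|\sin(t/2)|\,dt=4n$, the lower bound follows.

*Upper bound.* The surface of least area is smooth and embedded up to its boundary [12]. Write $\vec\lambda=\sum_j\vec\lambda_{k_j}$, with $d_k$ terms equal to $\vec\lambda_k$. Small normal displacements of $\Sigma_{\min}$, vanishing on $\mathcal C$, give surfaces $\Sigma_j$ with disjoint interiors and areas within any prescribed $\delta$ of $|\Sigma_{\min}|$.

Across each dilated surface, place the kink

$$f(z)=4\arctan e^{mz},\qquad \int dz\,\big[\tfrac12f'^2+m^2(1-\cos f)\big]=8m .\tag{3.5}$$

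Truncate its tails at an $L$-independent distance, at a cost of at most $\delta$ in the integral (3.5). Outside a tube of fixed radius, this defines an angle $v_j$ with the same monodromy as $\omega$. Then $u_j=v_j-\omega$ is single-valued and bounded uniformly in $L$. Cut $u_j$ off smoothly near the tube, insert it into Eq. (3.1) with $k=k_j$, and add the resulting fields.

The tube, the terms containing $\partial\omega$, and the overlaps of different kinks contribute $o(L^2)$ to the action. Each kink contributes $\big(\sigma^{(0)}_{k_j}|\Sigma_{\min}|+O(\delta)\big)L^2$. Letting $L\to\infty$ and then $\delta\to0$ proves Eq. (3.3).

### 3.3 Fundamental, adjoint and higher representations

For the fundamental representation, Eq. (3.3) gives $\sigma_1^{(0)}=16(N-1)\sqrt{\zeta/N}/g_m$. The factor 16 replaces the estimates $8\pi$ and $2\pi^2$ of Ref. [6]. A nonzero adjoint charge has $d_1=d_{N-1}=1$ (or $d_1=2$ for $N=2$), so its tension is $2\sigma_1^{(0)}$ at every $N$.

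The function $k(N-k)$ is subadditive on $\mathbb Z_N$. The least tension among all charges of $N$-ality $k$ is therefore $\sigma_k^{(0)}$.

The k-strings are also the only strings that attain the bound at finite thickness. For a flat string, equality requires $v'=2m|\sin(v/2)|$ for every root. A solution of this equation cannot pass through $v=2\pi$ at finite $z$, so all $|n_{ab}|\le1$. Every other flux splits into the k-strings prescribed by Eq. (3.3).

## 4. The non-diluteness correction to Casimir scaling

### 4.1 Arbitrary contour

Put $\nu=k/N$, $\bar\nu=1-\nu$ and $U=1-\cos(u+\omega)$. The fluctuation operator around the configuration (3.1) acts as

$$\delta\phi_a\mapsto-\partial^2\delta\phi_a+\frac{m^2}{N}\sum_b\cos(\phi_{ab}+n_{ab}\omega)\,(\delta\phi_a-\delta\phi_b).$$

It is diagonalized by an $x$-independent decomposition of color space. On each subspace it equals $-\partial^2+m^2(1-tU)$, with the following values of $t$.

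| Fluctuation | Multiplicity | $t$ |
|---|---|---|
| along $\vec\lambda_k$ | $1$ | $1$ |
| within the first $k$ colors, with zero sum | $k-1$ | $\bar\nu$ |
| within the last $N-k$ colors, with zero sum | $N-k-1$ | $\nu$ |

Introduce the $k$-independent positive operator $K=m^2U^{1/2}(-\partial^2+m^2)^{-1}U^{1/2}$. Because $u$ minimizes $s_1$, the operator with $t=1$ is nonnegative, which means $K\le1$. For a finite contour we assume that the minimum is unique and nondegenerate, so that $K<1$.

Normal ordering of the cosines with respect to the mass $m$ removes the term ${\rm Tr}\,K$ from $\frac12{\rm Tr}\ln(1-tK)$. The one-loop contribution to minus the logarithm of the Wilson loop is then

$$\Gamma_k=-\sum_{n\ge2}\frac{{\rm Tr}\,K^n}{2n}\Big[1+(k-1)\bar\nu^n+(N-k-1)\nu^n\Big].$$

Using $1-\nu^n-\bar\nu^n=\nu\bar\nu\sum_{j=0}^{n-2}(\nu^j+\bar\nu^j)$, we can factor out the Casimir:

$$\Gamma_k=-\frac{k(N-k)}N\sum_{n\ge2}\frac{{\rm Tr}\,K^n}{2n}\,P_n(k),\qquad P_n(k)=\nu^{n-1}+\bar\nu^{n-1}+\frac1N\sum_{j=0}^{n-2}(\nu^j+\bar\nu^j).\tag{4.1}$$

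The coefficient $P_2=1+2/N$ is independent of $k$. For $n\ge3$, $P_n$ is strictly convex in $\nu$ and symmetric about $\nu=1/2$. All the traces are positive. Therefore $\Gamma_k/[k(N-k)]$ increases strictly with $k$ for $1\le k\le N/2$: fluctuations push the ratio above Casimir scaling, whatever the shape of the contour.

### 4.2 Flat world sheet

For the kink (3.5), $U=2/\cosh^2mz$. Define $\ell$ and $\kappa$ by

$$\ell(\ell+1)=2t,\quad 0\le\ell\le1,\qquad \kappa^2=1+p^2/m^2,\tag{4.2}$$

where $p$ is the momentum along the world sheet.

The Pöschl–Teller operator $-d^2/dz^2-\ell(\ell+1)/\cosh^2z$ has the eigenvalue $-\kappa^2$ exactly when $\ell=\kappa+j$ with $j=0,1,\dots$. Each color direction in the table therefore carries one world-sheet mode, of mass $m\sqrt{1-\ell^2}$. Besides the translational mode, a k-string has $N-2$ massive modes.

The same condition shows that the eigenvalues of $K$ at momentum $p$ are $\Lambda_j=2/[(\kappa+j)(\kappa+j+1)]$. Their sum is $2/\kappa$, and

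$$1-t\Lambda_j=\frac{(\kappa+j-\ell)(\kappa+j+1+\ell)}{(\kappa+j)(\kappa+j+1)} .$$

It follows that

$$F(\kappa,t)\equiv\sum_{n\ge2}\frac{t^n}n\sum_j\Lambda_j^n=\ln\frac{\Gamma(\kappa-\ell)\,\Gamma(\kappa+1+\ell)}{\Gamma(\kappa)\,\Gamma(\kappa+1)}-\frac{\ell(\ell+1)}\kappa .\tag{4.3}$$

One color direction shifts the tension by $-\frac12\int\frac{d^2p}{(2\pi)^2}F=-\frac{m^2}{4\pi}J(t)$, where

$$J(t)=\int_1^\infty d\kappa\,\kappa\,F(\kappa,t)=\sum_{n\ge2}c_nt^n,\qquad c_n>0 .\tag{4.4}$$

To evaluate $J$, differentiate twice with respect to $\ell$. With $\psi=\Gamma'/\Gamma$, the integrand $\kappa\,\partial_\ell^2F$ is the $\kappa$-derivative of

$$\kappa\big[\psi(\kappa-\ell)+\psi(\kappa+1+\ell)\big]-\ln\big[\Gamma(\kappa-\ell)\Gamma(\kappa+1+\ell)\big]-2\kappa .\tag{4.5}$$

By Stirling's formula, this tends to $-\ln2\pi$ as $\kappa\to\infty$. At $\kappa=1$ we use $\Gamma(1-\ell)\Gamma(2+\ell)=\pi\ell(1+\ell)/\sin\pi\ell$. Since $J$ and $\partial_\ell J$ vanish at $\ell=0$,

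$$J(t)=\int_0^\ell dw\,(\ell-w)\Big[2-\psi(1-w)-\psi(2+w)+\ln\frac{w(1+w)}{2\sin\pi w}\Big].\tag{4.6}$$

At $t=1$, Eq. (4.3) reads $F=\ln\frac{\kappa+1}{\kappa-1}-\frac2\kappa$, and termwise integration gives $J(1)=\sum_{j\ge1}2/(4j^2-1)=1$. Summing over the color directions, we arrive at the one-loop tension

$$\sigma_k=\frac{k(N-k)}N\Big[\frac{16m}{g_m^2}-\frac{m^2}{4\pi}Q_k\Big],\qquad Q_k=\frac{N\big[1+(k-1)J(\bar\nu)+(N-k-1)J(\nu)\big]}{k(N-k)} .\tag{4.7}$$

At fixed $N$, the ratio of tensions is therefore

$$\boxed{\ R(k,N)=C(k,N)\Big[1+\frac{\varepsilon}{16}\,(Q_1-Q_k)+O(\varepsilon^2)\Big].\ }\tag{4.8}$$

The coefficient can be bounded on both sides. The bracket in Eq. (4.6) equals $1+2\gamma-\ln2\pi+2w+O(w^2)$, where $\gamma$ is Euler's constant, and $\ell=2t-4t^2+O(t^3)$. This gives

$$c_2=2(1+2\gamma-\ln2\pi)\simeq0.633,\qquad c_3=\tfrac83-4c_2\simeq0.134 .$$

Next, $Q_1-Q_k=\sum_{n\ge3}c_n[P_n(1)-P_n(k)]$, and every term is nonnegative. Keeping only $n=3$ gives a lower bound. Using $0<P_n\le P_2$ and $\sum_nc_n=1$ gives an upper bound:

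$$2c_3\,\frac{(k-1)(N-k-1)}{N^2}\le Q_1-Q_k\le(1-c_2)\Big(1+\frac2N\Big).\tag{4.9}$$

For $2\le k\le N-2$, the relative one-loop violation is thus positive and smaller than $0.035\,\varepsilon$, including at $k\sim N\gg1$.

It remains to check that the remainder in Eq. (4.8) contains no logarithm of the cutoff. After normal ordering, the only divergent two-loop graph consists of two vertices joined by three lines. It diverges logarithmically, with a coefficient proportional to

$$\sum_{q,q'}(\vec q\,\vec q\,')^3\big[\cos\big(g_m(\vec q+\vec q\,')\vec\chi\big)-1\big].$$

On the k-string, the phase of each root is $0$ or $\pm f$. Pairs with exactly one vanishing phase cancel when that root is reversed, and pairs with zero total phase do not contribute. The remaining pairs give $2k(N-k)\big[1+\frac{N-2}{8}\big](\cos2f-1)$. This obeys Casimir scaling and drops out of the ratio.

## 5. k-strings at finite temperature

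### 5.1 Dimensional reduction and low temperatures

Without W-bosons, the plasma undergoes a Berezinsky–Kosterlitz–Thouless (BKT) transition at $T_{\rm BKT}\simeq g^2/2\pi$ [13,6]. Dynamical W-bosons would cause deconfinement earlier [14]. As in subsection 8.2 of Ref. [6], we consider the theory without them.

Put $\tau=2\pi T/g^2$. At $T\gg m$, the nonzero Matsubara modes decouple, and

$$S_{\rm 2D}=\int d^2x\Big[\frac1{8\pi\tau}\sum_a(\partial\phi_a)^2-\xi\sum_{a\ne b}e^{i\phi_{ab}}\Big],\qquad \xi=\zeta/T .\tag{5.1}$$

A Polyakov loop of charge $\vec\lambda_k$ creates a soliton of this theory. Hence $\sigma_k=TM_k$, where $M_k$ is the lowest mass in the sector with that topological charge.

The operators $e^{i\phi_{ab}}$ have dimension $2\tau$. At fixed $\tau<1$, the fugacity only sets the mass scale, so $R$ depends on $k$, $N$ and $\tau$ alone, up to exponentially small cutoff effects.

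The loop parameter is now $\tau$, and the classical mass is $\frac{2m}{\pi\tau}\frac{k(N-k)}{N}$. The calculation of section 4 applies with a one-dimensional momentum integral. One color direction shifts the mass by $-\frac m\pi\tilde J(t)$, where

$$\tilde J(t)=\frac12\int_0^\infty dp\,F\big(\sqrt{1+p^2},t\big).$$

Here $\tilde J(1)=1$, which reproduces the known shift of the sine-Gordon soliton mass [15]. Define $\tilde Q_k$ by Eq. (4.7) with $J$ replaced by $\tilde J$. At fixed $N$,

$$R(k,N)=C(k,N)\Big[1+\frac\tau2\,(\tilde Q_1-\tilde Q_k)+O(\tau^2)\Big].\tag{5.2}$$

By Eq. (4.1), the correction is again positive for $2\le k\le N-2$. It is linear in $T$ and is no longer exponentially small.

### 5.2 The sine law at the BKT point

Near $\tau=1$ we use the RG. The flow of root-lattice Coulomb gases is known [16,17], as is the restoration of symmetry along such flows [17,18]. Integrable models were used to find a tension ratio near deconfinement in the $\mathbb Z_4$ gauge theory [19]. We rederive the flow here because the version in Ref. [6] omits the fusion of two monopoles into a third.

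Let $V_{ab}=e^{i\phi_{ab}}$, and let $y$ be the dimensionless fugacity. At $\tau=1$, after angular averaging, the singular operator products are

$$V_{ab}(r)V_{bc}(0)\simeq\frac{V_{ac}}{r^2}\quad(a\ne c),\qquad V_{ab}(r)V_{ba}(0)\simeq\frac1{r^4}-\frac{(\partial\phi_{ab})^2}{4r^2}.$$

Each $V_{ac}$ is produced by $2(N-2)$ ordered pairs. Integrating out pairs in a shell of logarithmic width $dl$ therefore adds to the Lagrangian

$$-\pi y^2\,dl\,\Big[2(N-2)\sum_{a\ne b}V_{ab}-\frac N2\sum_a(\partial\phi_a)^2\Big].$$

In terms of $X=2(1-\tau)$ and $Y=4\pi y$, the flow is

$$\frac{dX}{dl}=\frac N2Y^2,\qquad \frac{dY}{dl}=XY+\frac{N-2}2Y^2 .\tag{5.3}$$

The combinations $D=X-Y$ and $B=X+NY/2$ obey

$$\frac{dD}{dl}=-YD,\qquad \frac{dB}{dl}=\frac N2\,YB,\qquad D\,|B|^{2/N}={\rm const}.\tag{5.4}$$

The critical line is $B=0$, and the confining phase is $B>0$. As $T\to T_{\rm BKT}$ from below, the initial value $B_0$ tends to zero. When $B$ has grown to a small fixed value $B_*$, we have $D=D_0(B_0/B_*)^{2/N}\to0$.

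Higher orders do not change this conclusion. Define $D$ and $B$ to vanish on the exact invariant curves. Since $Y=0$ is a line of fixed points, higher orders only multiply the two rates in Eq. (5.4) by $1+O(X,Y)$. The RG time needed to reach $B_*$ diverges, so irrelevant operators also disappear. The mass ratios therefore tend to those on the trajectory $D=0$.

This trajectory is the SU(N) chiral Gross–Neveu model. Under Abelian bosonization [20], the bilinear $\Psi^\dagger_{La}\Psi_{Ra}$ becomes $e^{i\phi_a}$. The attractive interaction $-G\,|\sum_a\Psi^\dagger_{La}\Psi_{Ra}|^2$ then gives Eq. (5.1) with $Y>0$ and $\tau=1+O(G)$, together with a decoupled free boson. The model is asymptotically free, so it is a trajectory leaving the origin with $Y>0$. By Eqs. (5.3) and (5.4), $D=0$ is the only such trajectory.

The exact massive spectrum of that model consists of one multiplet in each rank-$k$ antisymmetric representation, with mass proportional to $\sin(\pi k/N)$ [21]. Bosonization identifies SU(N) weights with topological charges. Since $|\sin(\pi k/N)|$ is subadditive on $\mathbb Z_N$, the lightest state of charge $\vec\lambda_k$ belongs to the $k$-th multiplet. Hence, for every $N$,

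$$\boxed{\ \lim_{T\to T_{\rm BKT}-0}R(k,N)=\frac{\sin(\pi k/N)}{\sin(\pi/N)}.\ }\tag{5.5}$$

The ratio has no correction linear in $D$. The SU(N)-singlet part of the perturbation only rescales all masses. The non-singlet part is traceless on each multiplet, and it is diagonal because it conserves the weights. Its diagonal elements are equal because $S_N$ permutes these weights transitively, so they all vanish.

### 5.3 Large N at arbitrary temperature

Now let $N\to\infty$ at fixed $k$, $N\xi$ and $0<\tau<1$. We drop the constraint $\sum_a\phi_a=0$, which only adds a decoupled free field.

Up to a constant, the interaction in Eq. (5.1) is $-\xi|\sum_ae^{i\phi_a}|^2$. We linearize it with a complex auxiliary field $he^{i\theta}$. Following Witten's treatment of the chiral Gross–Neveu model [22], we absorb the phase by setting $\phi_a=\theta+\varphi_a$:

$$\mathcal L=\sum_{a=1}^N\Big[\frac{(\partial\varphi_a+\partial\theta)^2}{8\pi\tau}-h\cos\varphi_a\Big]+\frac{h^2}{4\xi}.\tag{5.6}$$

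At $N=\infty$, $h$ is constant and $\partial\theta=0$. We then have $N$ independent sine-Gordon models, in which the cosine has dimension $\tau$. Their exact soliton mass and vacuum energy density are [23]

$$M\propto h^{1/(2-\tau)},\qquad e=-\frac{M^2}4\tan\frac{\pi\tau}{4-2\tau}.$$

A similar use of these formulas at large $N$ was made in the first paper of Ref. [18]. The effective potential per color is

$$\mathcal V(M)=a\,M^{4-2\tau}-\frac{M^2}4\tan\frac{\pi\tau}{4-2\tau},\qquad a>0 .$$

Eliminating $a$ by the condition $\mathcal V'=0$, we find at the minimum

$$\mathcal V''=(1-\tau)\tan\frac{\pi\tau}{4-2\tau}>0 .\tag{5.7}$$

A k-string consists of $k$ solitons of different colors. At order $1/N$ they interact by the exchange of one quantum of $h$ or $\theta$. These two fields do not mix, because of charge conjugation.

Both exchanges have a range that stays finite as $N\to\infty$. For $h$ this follows from Eq. (5.7) and the mass gap of the sine-Gordon model. The field $\theta$ couples only through $\partial\theta\cdot\partial\varphi_a$, so the two vertices cancel its massless pole. Its self-energy begins at fourth order in momentum, because the fields $\varphi_a$ are massive.

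In one space dimension, an attraction of strength $1/N$ and finite range produces a bound state of size $O(N/M)$. To leading order, only the exchange at zero momentum is then needed.

Let $\rho(z)$ be the soliton density. Each soliton has energy $M+\delta M(z)$ and carries $\int\varphi_a'\,dz=2\pi$. For slowly varying fields, Eq. (5.6) gives the energy

$$\int dz\Big[\frac N2\mathcal V''\,\delta M^2+\rho\,\delta M+\frac{N\theta'^2}{8\pi\tau}+\frac{\rho\,\theta'}{2\tau}\Big].$$

Minimizing over $\delta M$ and $\theta'$ yields

$$-\frac{A(\tau)}{2N}\int dz\,\rho^2,\qquad A(\tau)=\frac\pi\tau+\frac1{\mathcal V''}.\tag{5.8}$$

The self-interaction of each soliton is part of the physical mass $M_1$. The remaining Hamiltonian is

$$H=kM_1-\frac1{2M_1}\sum_i\frac{\partial^2}{\partial z_i^2}-\frac AN\sum_{i<j}\delta(z_i-z_j).\tag{5.9}$$

Solitons of different colors are distinguishable, so the ground state is the nodeless function $\exp\big(-\frac{M_1A}{2N}\sum_{i<j}|z_i-z_j|\big)$ [24]. Its binding energy is

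$$\frac1{2M_1}\Big(\frac{M_1A}{2N}\Big)^2\sum_{j=1}^k(k+1-2j)^2=\frac{M_1A^2\,k(k^2-1)}{24N^2}.$$

The $O(1/N^2)$ correction to the pair interaction and its finite range change this by $O(N^{-3})$. Relativistic corrections and three-body forces enter at $O(N^{-4})$. We conclude that

$$\boxed{\ R(k,N)=k-\frac{k(k^2-1)}{24N^2}A(\tau)^2+O(N^{-3}),\qquad A(\tau)=\frac\pi\tau+\frac1{1-\tau}\tan\frac{\pi(1-\tau)}{2-\tau}.\ }\tag{5.10}$$

This formula passes three independent checks.

First, $A\to2\pi$ as $\tau\to1$. Then $R=k-\pi^2k(k^2-1)/(6N^2)$, which is the expansion of the sine law (5.5).

Second, the terms linear in $1-\tau$ cancel between the two parts of $A$, as required by the symmetry argument at the end of subsection 5.2.

Third, $A\simeq(\pi+4/\pi)/\tau$ at small $\tau$, and this can be computed classically. Insert two kinks $f_1=f(z)$ and $f_2=f(z-d)$ of different colors into Eq. (2.2). Their interaction energy is

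$$-\frac1{4\pi\tau N}\int dz\,\Big\{f_1'f_2'+m^2\big[(1-\cos f_1)(1-\cos f_2)+\sin f_1\sin f_2\big]\Big\}.\tag{5.11}$$

Since $\int f'=2\pi$, $\int(1-\cos f)=4/m$ and $\int\sin f=0$, its integral over $d$ is $-(\pi+4/\pi)/(\tau N)$, in agreement with Eq. (5.9).

Equation (5.11) also shows how the two powers of $1/N$ are related. Its value at $d=0$ is $-4m/(\pi\tau N)$, which is the Casimir binding energy $M_2-2M_1$. Localizing two solitons within a distance $1/m$ costs a kinetic energy of order $m\tau$. For $N\tau^2\ll1$ they stay at the bottom of the well, and the binding is of order $1/N$. For $N\tau^2\gg1$ the well is shallow, and Eq. (5.10) applies.

## 6. Summary

For the SU(N) monopole plasma (2.1), we have obtained the following.

- **Saddle point.**
  - Every charge obeys the minimal-area law, with the tension (3.3).
  - Casimir scaling of the k-string action holds for any contour. All other fluxes split into k-strings.
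- **Quantum corrections at $T=0$.**
  - The one-loop tensions are given by Eqs. (4.6) and (4.7).
  - For $2\le k\le N-2$, the ratio exceeds Casimir scaling by a relative amount of the order of the exponentially small plasma parameter.
- **Finite temperature.**
  - At $m\ll T\ll g^2$ and fixed $N$, the excess over Casimir scaling is linear in $T$.
  - At $T_{\rm BKT}$, the sine law holds for every $N$. It comes from an SU(N) symmetry that emerges along the RG flow, with no supersymmetry.
  - At large $N$ and fixed $k$, the binding energy is given by Eq. (5.10) for all $0<\tau<1$.

The ratio at intermediate temperatures, for finite $N$ or for $k\sim N$, remains undetermined.
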